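\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\peb}{\operatorname{peb}}
\newcommand{\outdeg}{\operatorname{outdeg}}

\title{Pebble Games and Sparse Graphs: a Proof by Reusing One Pebble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multi-graph is $(k,\ell)$-sparse when each of its subgraphs with at
least one edge, on $n'$ vertices say, has at most $kn'-\ell$ edges.
Lee and Streinu proved that the $(k,\ell)$-pebble game recognizes the
sparse, tight and spanning graphs for all integers $0\le\ell<2k$. We
give a short, self-contained proof of their theorem. It needs no matroid
theory, no unions or intersections of tight sets, and no case analysis
on $\ell$. The key step is that a rejected edge can take over the pebble
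of any edge reached by the failed search.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph on $n$ vertices, with loops and parallel edges
allowed, and fix integers $0\le\ell<2k$. We call $G$ \emph{sparse} if no
vertex set $X$ spans more than $\max\{0,k|X|-\ell\}$ edges, and
\emph{tight} if it is sparse and has $kn-\ell$ edges. It is
\emph{spanning} if it has a tight subgraph with vertex set $V$.

\medskip
\noindent{\bf Historical overview.}
For $\ell=k$, the tight graphs are the edge-disjoint unions of $k$
spanning trees \cite{NW,Tutte}. For $(k,\ell)=(2,3)$, they are the
generically minimally rigid graphs in the plane \cite{Laman}. Jacobs and
Hendrickson \cite{JH} devised the pebble game for the latter case, and
Berg and Jord\'an \cite{BJ} analyzed it in terms of orientations, in the
spirit of Hakimi \cite{Hakimi}. Lee and Streinu \cite{LS} defined the game
for all $0\le\ell<2k$. Their main result \cite[Theorem 8]{LS} identifies
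its four outcomes with four classes of graphs. Streinu and Theran
\cite{ST} extended the game to hypergraphs.

The proofs known to us have two parts. The first shows that the game
accepts an edge precisely when sparsity is preserved. The shortest
version we know is that of De\'ak and Madarasi \cite[Lemma 1]{DM}, which
follows \cite{BJ} and is stated for loopless graphs. This part shows only
that the accepted set is \emph{maximal}. To recognize spanning graphs one
needs it to be of \emph{maximum size}, so that an early acceptance never
does harm later.

The second part supplies this from Lor\'ea's theorem \cite{Lorea} that the
sparse edge sets form a matroid. That theorem is quoted in \cite{DM}. Its
standard proofs rest on uncrossing: supermodularity of the edge count
controls the union and intersection of two overlapping tight sets; see
\cite{Whiteley}, \cite[Section 13.5]{Frank} and
\cite[Theorems 2 and 5]{LS}. The treatment in \cite{LS} also separates
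three ranges of $\ell$ and constructs tight graphs in each.

\medskip
\noindent{\bf Our results.}
We prove the theorem of Lee and Streinu in full, loops included, without
the separate theory of tight sets behind the second part. In its place we
make one more pebble move. When an edge is rejected, delete any edge that
the search reached and collect the pebble this frees. The rejected edge is
now acceptable, so the \emph{first} part of the proof already shows that
the swap preserves sparsity. Such swaps carry any sparse set towards the
accepted one without making it smaller.

The whole argument rests on one count, that of the edges whose tails lie
in a given set. No outside result is used. The matroid theorem and the
description of circuits come out as corollaries.

Several ingredients are borrowed. Lemmas \ref{lem:inv}, \ref{lem:acc} and
\ref{lem:rej}(1) are the known first part \cite{BJ,LS,DM}. That a failed
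search locates a circuit is also known, and so is the return of a pebble
when an edge is deleted \cite[Section 6]{LS}; see also the description of
tight sets by orientations in \cite[Lemma 3]{DM}.
Lemma \ref{lem:max} is the usual Steinitz exchange argument. Lee and
Streinu make the same kind of swap in proving their Theorem 2, inside a
set obtained by intersecting tight sets. Deriving an exchange property
from alternating paths goes back at least to Edmonds and Fulkerson
\cite{EF}. Our contribution is to let the game justify the swap, in
Lemma \ref{lem:rej}(2), which removes uncrossing from the proof.

\section{Sparse Edge Sets}

We identify a subgraph on $V$ with its edge set. For an edge set $A$ and
$X\subseteq V$, let $A[X]$ be the set of edges of $A$ with all their ends
in $X$. Thus $A$ is sparse if and only if
\[
  |A[X]|\le k|X|-\ell \qquad\text{whenever } A[X]\ne\emptyset .
\]
We write $A+e$ and $A-f$ for the addition and removal of one edge.

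As in \cite[Lemma 10]{LS}, we assume $n\ge1$, and $n\ge2$ if $\ell>k$; in
the excluded case the algorithm has no defined output. Hence $kn\ge\ell$.
Two facts are immediate. Every subset of a sparse set is sparse. A sparse
set has at most $kn-\ell$ edges, and so a graph is tight exactly when it
is both sparse and spanning.

\section{The $(k,\ell)$-Pebble Game Algorithm}

Figure \ref{fig:alg} restates the basic algorithm of \cite{LS}. We write
$\peb(X)$ for the number of pebbles on a vertex set $X$. The ends of an
edge form a set $S$ of size one or two, so the pebbles at a loop are
counted once.

\begin{figure}[ht]
\centering
\fbox{\parbox{0.94\textwidth}{
{\bf Algorithm: the basic $(k,\ell)$-pebble game.}

\smallskip
{\bf Input:} A graph $G=(V,E)$, its edges listed in any order.

{\bf Setup:} A directed graph $D$ on $V$ with no edges, and $k$ pebbles
on every vertex.

\smallskip
{\bf Moves,} for the current edge $e$ with set of ends $S$:
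\begin{enumerate}
\item {\bf Collection.} Take a directed path that starts in $S$, has no
other vertex in $S$, and ends at a vertex outside $S$ holding a pebble.
Reverse the path and move that pebble to the starting vertex.
\item {\bf Insertion.} Remove a pebble from an end of $e$, and add $e$
to $D$ with that end as its tail.
\end{enumerate}

{\bf Method:} For each edge $e$ in turn, collect pebbles until
$\peb(S)\ge\ell+1$ or no collection is possible. If $\peb(S)\ge\ell+1$,
\emph{accept} $e$ and insert it. Otherwise \emph{reject} it.

\smallskip
{\bf Output:}
\begin{center}
\begin{tabular}{l|ll}
 & exactly $\ell$ pebbles left & more than $\ell$ left\\ \hline
no edge rejected & \emph{Well-constrained} & \emph{Under-constrained}\\
some edge rejected & \emph{Over-constrained} & \emph{Other}
\end{tabular}
\end{center}
}}
\caption{The algorithm of Lee and Streinu.}
\label{fig:alg}
\end{figure}

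In \cite{LS} the paths are found by depth-first search; any method will
do here. If a pebble outside $S$ is reachable from $S$, then a shortest
path from $S$ to it permits a collection. Each collection raises
$\peb(S)$ by one, so an edge is settled after at most $\ell+1$ of them.
The rule in \cite{LS} that no vertex may hold more than $k$ pebbles is
satisfied automatically, by Lemma \ref{lem:inv}(1) below.

\section{The Pebble Game recognizes Sparse, Tight and Spanning Graphs}

Since tight graphs are both sparse and spanning, we state the theorem
with the four classes made disjoint.

\begin{theorem}[{\bf Lee and Streinu}]\label{thm:main}
Whatever the order of the edges and the choice of moves, the output of
the pebble game on $G$ is
\begin{enumerate}
\item \emph{Well-constrained} if and only if $G$ is tight;
\item \emph{Under-constrained} if and only if $G$ is sparse but not tight;
\item \emph{Over-constrained} if and only if $G$ is spanning but not tight;
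\item \emph{Other} if and only if $G$ is neither sparse nor spanning.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:opt}
The game extracts a sparse subgraph of maximum size. If the edges have
non-negative weights and are listed from heaviest to lightest, it
extracts one of maximum weight.
\end{corollary}

We prove both through four lemmas. A \emph{position} for an edge set $A$
is an orientation of $A$ together with a placement of pebbles such that
\[
  \peb(v)+\outdeg(v)=k \qquad\text{for every } v\in V,
\]
where $\outdeg(v)$ counts the edges with tail $v$, loops included.

\begin{lemma}[{\bf Invariant}]\label{lem:inv}\leavevmode
\begin{enumerate}
\item The game starts in a position, and each move takes a position to a
position.
\item In a position for $A$, every $X\subseteq V$ satisfies
$|A[X]|\le k|X|-\peb(X)$, with equality if no edge is directed out of $X$.
\end{enumerate}
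\end{lemma}

\begin{proof}
(1) Initially $\peb(v)=k$ and $\outdeg(v)=0$. An insertion trades a pebble
for an outgoing edge at one vertex. A collection makes this trade at the
last vertex of the path and the opposite trade at the first, and changes
neither number elsewhere.

(2) The right-hand side is the number of edges with tail in $X$. These
are the edges of $A[X]$ and the edges directed out of $X$.
\end{proof}

\begin{lemma}[{\bf Acceptance}]\label{lem:acc}
Let $A$ be sparse and let $e\notin A$ be an edge with set of ends $S$. If
some position for $A$ has $\peb(S)\ge\ell+1$, then $A+e$ is sparse.
\end{lemma}

\begin{proof}
Only the sets $X\supseteq S$ gain an edge. For these, Lemma \ref{lem:inv}
gives $|A[X]|+1\le k|X|-\peb(S)+1\le k|X|-\ell$.
\end{proof}

By induction, the set of accepted edges is sparse at all times. The next
lemma is the main step.

\begin{lemma}[{\bf Rejection}]\label{lem:rej}
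Suppose an edge $e$ with set of ends $S$ is rejected in a position for a
sparse set $A$. Let $R$ be the set of vertices reachable from $S$,
including $S$ itself, and let $C=A[R]+e$. Then
\begin{enumerate}
\item $C$ is not sparse;
\item $A+e-f$ is sparse for every $f\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
No edge is directed out of $R$. Since no collection is possible, all the
pebbles of $R$ are on $S$. By Lemma \ref{lem:inv},
\begin{equation}\label{eq:R}
  |A[R]|=k|R|-\peb(S).
\end{equation}

(1) As $e$ was rejected, $\peb(S)\le\ell$. So the non-empty set $C$ has
more than $k|R|-\ell$ edges, all spanned by $R$.

(2) The case $f=e$ is trivial, so let $f\in A[R]$. Then
$A[R]\neq\emptyset$, and \eqref{eq:R} and the sparsity of $A$ give
$\peb(S)\ge\ell$. Delete $f$ and put a pebble on its tail $w\in R$. This
yields a position for $A-f$. If $w\notin S$, collect the new pebble along
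a shortest path from $S$ to $w$; that path has survived the deletion,
because it uses no edge with tail $w$. Now $S$ holds at least $\ell+1$
pebbles, and Lemma \ref{lem:acc} applied to $A-f$ shows that $A+e-f$ is
sparse.
\end{proof}

For example, take $k=2$, $\ell=3$ and the position with edges
\[
 a\to c,\quad a\to d,\quad b\to a,\quad b\to d,\quad c\to b,\quad
 x\to a,\quad x\to b,
\]
one pebble on $c$ and two on $d$. The edge $cd$ is rejected, with
$R=\{a,b,c,d\}$, and $C$ is the complete graph on $R$. Deleting $ad$ frees
a pebble on $a$. Reversing $c\to b\to a$ brings it to $c$, and $cd$ can
then be inserted.

Lemmas \ref{lem:acc} and \ref{lem:rej}(1) show that the game accepts an
edge exactly when doing so preserves sparsity. In particular, \emph{it
accepts every edge of its input if and only if the input is sparse}.

\begin{lemma}[{\bf Maximum size}]\label{lem:max}
Let $A$ be the set of edges accepted in a game on $G$. Then $|T|\le|A|$
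for every sparse $T\subseteq E$.
\end{lemma}

\begin{proof}
Suppose not. Among the sparse sets $T\subseteq E$ with $|T|>|A|$, choose
one sharing the most edges with $A$. Adding a rejected edge to $A$
destroys sparsity, so $T$ cannot contain $A$. Pick $e\in A\setminus T$.

Play a new game on the edges of $T$ followed by $e$. All of $T$ is
accepted. If $e$ is accepted too, let $T'=T+e$. Otherwise, consider the
set $C\subseteq T+e$ of Lemma \ref{lem:rej}. It is not sparse, so it has an
edge $f$ outside the sparse set $A$; let $T'=T+e-f$. In both cases $T'$ is
sparse, is at least as large as $T$, and shares one more edge with $A$.
This contradicts the choice of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A$ be the accepted set. The game ends with $kn-|A|\ge\ell$ pebbles.
If exactly $\ell$ remain, then $A$ is tight and $G$ is spanning.
Conversely, if $G$ is spanning, Lemma \ref{lem:max} gives $|A|\ge kn-\ell$,
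so exactly $\ell$ remain. Thus the column of the output table in Figure
\ref{fig:alg} tells whether $G$ is spanning. The row tells whether $G$ is
sparse, as noted before Lemma \ref{lem:max}. Since $G$ is tight exactly
when it is both, the four statements follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:opt}]
The first claim is Lemma \ref{lem:max}. For the second, list the accepted
edges $a_1,a_2,\dots$ and the edges $t_1,t_2,\dots$ of any sparse
$T\subseteq E$ in input order. Apply Lemma \ref{lem:max} to the game
stopped just after $t_i$. At least $i$ edges have been accepted by then,
so $a_i$ exists and weighs at least as much as $t_i$. Sum over $i$.
\end{proof}

\section{Applications}

We close by recovering two known facts, neither of which was used above.

\medskip
\noindent{\bf The sparsity matroid.}
Let $F$ be any edge set on $V$ and let $A$ be a maximal sparse subset of
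$F$. A game on $F$ that takes the edges of $A$ first accepts exactly $A$.
By Lemma \ref{lem:max}, all maximal sparse subsets of $F$ therefore have
the same size. Since the empty set is sparse and sparsity passes to
subsets, the sparse sets are the independent sets of a matroid. This is
Lor\'ea's theorem \cite{Lorea}. The argument also covers the small values
of $n$ for which no tight graph exists.

\medskip
\noindent{\bf Circuits.}
In Lemma \ref{lem:rej}, part (2) says that every non-sparse subset of $A+e$
contains every edge of $C$, and part (1) says that $C$ itself is not
sparse. Hence $C$ is the unique minimal non-sparse subset of $A+e$. This
proves the rule for finding circuits given in \cite[Section 6]{LS}.

\end{document}
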